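\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\renewcommand{\P}{\mathbb{P}}
\title{\textbf{Extremal clustering without marginal assumptions:\\ O'Brien's formula and its optimal error}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
O'Brien's formula recovers the distribution of the maximum of a weakly dependent stationary sequence from the law of $p+1$ consecutive terms. Auld and Papastathopoulos extended it to non-stationary sequences with a common marginal distribution and a convergent expected number of exceedances. We show that a product form of the formula holds under O'Brien's mixing condition alone, for arbitrary margins and thresholds. If $\alpha$ is the mixing coefficient at separation $q$, a block version has error $O((q+n\alpha)/p)$ in a sample of size $n$, and no approximation based on $p+1$ consecutive terms does better. For the usual exponential form we give a necessary and sufficient condition, an error bound of optimal order, and the exact range of admissible run lengths.
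\end{abstract}
{\bf Keywords:} Asymptotic independence of maxima, clustering of extremes, extremal index, non-stationary sequences, product approximation, rate of convergence.

\section{Introduction}\label{Intro}

In a dependent sequence $\{X_n\}_{n=1}^\infty$, high values may arrive in clusters. The distribution of the maximum is then governed by the number of clusters rather than the number of exceedances. For stationary sequences this is quantified by the extremal index of \cite{lead83}. Write $M_{j,k}=\max\{X_{j+1},\ldots,X_k\}$ and $M_n=M_{0,n}$. \cite{newell64}, for $m$-dependent sequences, and \cite{obrien87}, under asymptotic independence of maxima (AIM), counted each cluster by its last exceedance. They obtained approximations of the form
\begin{equation}
\P(M_n\le x_n)-\exp\{-n\P(X_1>x_n,\,M_{1,p_n}\le x_n)\}\to0 .\label{OB}
\end{equation}
\cite{soja19} proved such a formula for weakly dependent stationary fields, assuming about the thresholds only that $\liminf\P(M_n\le x_n)>0$. Error bounds for stationary sequences under stronger forms of mixing can be found in \cite{novak11}.

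Extremes of non-stationary sequences were studied by \cite{husl83,husl86}. \cite{jak93} gave conditions under which the maxima behave like those of some independent sequence. \cite{ffv17} allowed both clustering and unequal margins, with a bounded expected number of exceedances and an additional restriction on local dependence. The result closest to ours is Theorem 2.1 of \cite{ap21}. Suppose that the $X_j$ have a common distribution function $F=1-\bar F$ and satisfy AIM$(x_n)$ with separation $q_n$ and coefficient $\alpha_n$, and that
\begin{equation}
n\bar F(x_n)\to\tau>0,\qquad p_n=o(n),\qquad q_n=o(p_n),\qquad n\alpha_n=o(p_n).\label{APcond}
\end{equation}
Their theorem states that
\begin{equation}
\P(M_n\le x_n)-\exp\Big\{-\sum_{j=1}^n\P(X_j>x_n,\,M_{j,j+p_n}\le x_n)\Big\}\to0 .\label{AP}
\end{equation}
Equivalently, $\P(M_n\le x_n)-F(x_n)^{n\gamma_n}\to0$, where $\gamma_n=n^{-1}\sum_{j}\P(M_{j,j+p_n}\le x_n\mid X_j>x_n)$ is an average of local extremal indices.

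Here we remove every assumption on the margins and the thresholds. Formula (\ref{AP}) can then fail, even with common margins and $\P(M_n\le x_n)\to e^{-1}$. We show that AIM$(x_n)$ and the last two conditions in (\ref{APcond}) nevertheless always give
\begin{equation}
\P(M_n\le x_n)-\prod_{j=1}^n\P\big(X_j\le x_n\mid M_{j,\min(j+p_n,n)}\le x_n\big)\to0 .\label{Prod}
\end{equation}
We deduce that, when $\liminf\P(M_n\le x_n)>0$, formula (\ref{AP}) holds if and only if $\max_j\P(M_{j,\min(j+p_n,n)}>x_n)\to0$. For both formulas we prove finite-sample error bounds with absolute constants, together with matching lower bounds. In the setting of Auld and Papastathopoulos, it follows that their three conditions on $p_n$ can be replaced by
\begin{equation}
p_n\ge q_n\ \text{ for large } n,\qquad p_n^2/n+n\alpha_n=o(p_n-q_n+1),\label{Range}
\end{equation}
and that for triangular arrays no weaker condition suffices.

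Products such as (\ref{Prod}) are well known as approximations. They appear in \cite{naus82} for scan statistics and in \cite{glaz84} as bounds under positive dependence, and they underlie the conditional exceedance rate method of \cite{naess09}. Error bounds for related approximations to stationary 1-dependent sequences at high levels are due to \cite{haiman99} and \cite{amar12}. To our knowledge, neither the validity of (\ref{Prod}) under AIM alone nor the optimal order of the errors was known.

Section \ref{Sec2} fixes the notation and states the results. Section \ref{Sec3} constructs the examples that show them to be sharp, and Section \ref{Sec4} contains the proofs.

\section{Theoretical results}\label{Sec2}

\subsection{Notation, definitions and preliminary results}

Let $X_1,\ldots,X_n$ be arbitrary random variables, let $x\in\mathbb R$, and let $p,q$ be positive integers. In asymptotic statements, $x,p,q$ and the variables themselves may depend on $n$. We set $X_j=-\infty$ for $j>n$, so that all windows are cut at $n$. The letters $C$ and $c_0$ denote positive absolute constants, and $c_\tau$ a positive constant depending only on $\tau$.

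An interval is a set $(a,b]=\{a+1,\ldots,b\}$. Let $S=\{j:X_j>x\}$ be the set of exceedance times and let $T=\max S$, with $T=0$ if $S=\emptyset$. For a set $A$ of integers put
\[
E(A)=\{S\cap A\ne\emptyset\},\qquad V(A)=E(A)^c,\qquad \pi(A)=\P(E(A)),\qquad Q(A)=\P(V(A)).
\]
We write $\pi(a,b)$ and $Q(a,b)$ when $A=(a,b]$. Thus $Q(0,n)=\P(M_n\le x)$. We also put
\[
\delta(p)=\max_{j\ge0}\P(M_{j,j+p}>x).
\]

\begin{Definition}
Two subintervals $I=(a,c]$ and $J=(c+q,b]$ of $(0,n]$ form an admissible pair if $|I|\ge q$ and $|J|\ge q$. The AIM coefficient is
\[
\alpha=\alpha(q)=\max|Q(I\cup J)-Q(I)Q(J)|,
\]
where the maximum is over admissible pairs and is zero if there are none. Condition AIM$(x_n)$ holds if $\alpha_n=\alpha(q_n)\to0$ for some $q_n=o(n)$. We write $\bar\alpha(q)$ for the same maximum over all intervals $I,J$, of any lengths, with at least $q$ integers between them.
\end{Definition}

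This is the form of AIM used by \cite{ap21}. Clearly $\alpha\le\bar\alpha$, and $\bar\alpha$ is at most the corresponding strong mixing coefficient. For an admissible pair, the covariance bound $\alpha$ remains valid when $V(I)$ or $V(J)$ is replaced by its complement.

We consider three approximations to $\P(M_n\le x)$. The first is $e^{-\Lambda}$, where
\[
\Lambda=\sum_{j=1}^n\P(X_j>x,\,M_{j,j+p}\le x).
\]
With $m=\lceil p/2\rceil$, the other two are
\[
\Pi=\prod_{j=1}^n\P(X_j\le x\mid M_{j,j+p}\le x),\qquad
\Pi^*=\prod_{i=1}^{\lceil n/m\rceil}\P(M_{(i-1)m,im}\le x\mid M_{im,(i+1)m}\le x).
\]
A factor whose conditioning event is null is taken to be zero. All three depend only on the laws of $p+1$ consecutive variables. If the sequence continues beyond $n$ and the windows are not cut, as in (\ref{AP}), then $\Lambda$ decreases by at most $\delta(p)$. This does not affect our results on $\Lambda$.

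Our preliminary result concerns blocks of arbitrary lengths. The weights in it allow us to dispense with a bound on the expected number of exceedances.

\begin{lemma}\label{Blocks}
Let $0=t_0<\cdots<t_K=n$, let each $B_i=(t_{i-1},t_i]$ have length at least $q$, and let $B_i=\emptyset$ for $i>K$. Put
\[
\pi_i=\pi(B_i),\qquad h_i=\P(E(B_i)\cap V(B_{i+1})),\qquad w_i=e^{-(h_1+\cdots+h_{i-1})},\qquad W=\sum_{i=1}^Kw_i .
\]
If $\max_i\pi_i\le\beta\le1/4$, then
\[
\sum_{i=1}^Kw_i\pi_i\le6+2\alpha W\qquad\text{and}\qquad
\big|\P(M_n\le x)-e^{-(h_1+\cdots+h_K)}\big|\le33\beta+6\alpha W .
\]
\end{lemma}

\subsection{Asymptotic distribution of $M_n$}

The main theorem makes no assumption on the variables or the threshold.

\begin{theorem}\label{Main}
For all $X_1,\ldots,X_n$ and all $x,p,q$,
\[
|\P(M_n\le x)-\Pi^*|\le C\,\frac{q+n\alpha(q)}{p},\qquad
|\P(M_n\le x)-\Pi|\le C\Big\{\frac{q+n\alpha(q)}{p}+\sqrt{\alpha(q)}\Big\}.
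\]
\end{theorem}

\begin{corollary}\label{MainCor}
If AIM$(x_n)$ holds, $q_n=o(p_n)$ and $n\alpha_n=o(p_n)$, then (\ref{Prod}) holds.
\end{corollary}

Under AIM$(x_n)$ we have $q_n+n\alpha_n=o(n)$, so a suitable $p_n=o(n)$ always exists. For a strongly mixing sequence, with any margins and any mixing rate, one such $p_n$ gives (\ref{Prod}) uniformly in the threshold.

The exponential form has an additional error, measured by $\delta(p)$. When this is small, the run length may be taken all the way down to $q$.

\begin{theorem}\label{Exp}
For all $X_1,\ldots,X_n$, all $x$ and all $p\ge q$,
\begin{align}
|\P(M_n\le x)-e^{-\Lambda}|&\le C\,\frac{p\,\delta(p)+n\alpha(q)}{p-q+1},\label{Exp1}\\
|\P(M_n\le x)-e^{-\Lambda}|&\le C\Big\{\delta(p)+\frac{n\bar\alpha(q)}{p-q+1}\Big\}.\label{Exp2}
\end{align}
\end{theorem}

\noindent\textbf{Remarks.} With common margins $\delta(p)\le p\bar F(x)$, so (\ref{Exp1}) contains the theorem of Auld and Papastathopoulos. In that case $e^{-\Lambda}$ may be replaced by $F(x)^{n\gamma_n}$ in both bounds. Indeed, with $u=e^{-\Lambda}$ and $0<F(x)<1$,
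\[
0\le u-F(x)^{n\gamma_n}\le u-u^{1/F(x)}\le\bar F(x)\le\delta(p).
\]
The bounds remain informative when $n\bar F(x_n)\to\infty$, as happens at the relevant thresholds when the extremal index is zero. For $q$-dependent variables, (\ref{Exp2}) with $p=q$ is Newell's formula without stationarity, with error $C\delta(q)$.

\subsection{Necessary and sufficient conditions}

Theorem \ref{Main} allows us to decide, for each individual sequence, whether the exponential formula is correct.

\begin{theorem}\label{Iff}
Suppose that $p_n\le n$, $q_n=o(p_n)$, $n\alpha(q_n)=o(p_n)$ and $\liminf\P(M_n\le x_n)>0$. Then (\ref{AP}) holds if and only if $\delta(p_n)\to0$.
\end{theorem}

In a non-stationary sequence it is natural to let the run length vary with time. If the formula is required on all subintervals, then the mixing condition is necessary as well.

\begin{theorem}\label{Var}
For any triangular array and any thresholds $x_n$, the following are equivalent.
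\begin{enumerate}
\item[(i)] There are positive integers $q_n$ with $\alpha(q_n)\to0$ and $\delta(q_n)\to0$.
\item[(ii)] There are positive integers $p_{j,n}$ such that
\begin{equation}
\max_{0\le a<b\le n}\Big|\P(M_{a,b}\le x_n)-\exp\Big\{-\sum_{j=a+1}^b\P(X_j>x_n,\,M_{j,j+p_{j,n}}\le x_n)\Big\}\Big|\to0 .\label{VarEq}
\end{equation}
\end{enumerate}
Moreover, for any $q$ there are $p_{j,n}\ge q$ for which this maximum is at most $C\{\delta(q)+\sqrt{\alpha(q)}\}$.
\end{theorem}

\subsection{Optimality}

Call two laws of $(X_1,\ldots,X_n)$ \emph{locally equal} if they agree on every $p+1$ consecutive variables. Put $s=\max(p-q+1,0)$. A fraction with denominator $s=0$ is read as $+\infty$, whatever its numerator.

\begin{theorem}\label{Opt}
Let $\kappa\in[0,1]$.
\begin{enumerate}
\item[(a)] If $n\ge4p$, there are two locally equal laws with $\alpha(q)\le\kappa$ whose values of $\P(M_n\le x)$ differ by at least $c_0\min\{1,(q+n\kappa)/p\}$.
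\item[(b)] If $n\ge4p$, there is a law with $\alpha(q)\le\kappa$ and
\[
|\P(M_n\le x)-\Pi|\ge c_0\min\{1,(q+n\kappa)/p+\sqrt\kappa\}.
\]
\item[(c)] Let $\tau>0$ and $n\ge\max(p,2\tau)$. Consider all laws with common margins, $n\bar F(x)=\tau$ and $\alpha(q)\le\kappa$. Up to factors depending only on $\tau$,
\[
\sup|\P(M_n\le x)-e^{-\Lambda}|\asymp\min\Big\{1,\frac{p^2/n+n\kappa}{s}\Big\}.
\]
\item[(d)] Let $p/n\le\Delta\le1$. Over all laws with $\delta(p)\le\Delta$ and $\alpha(q)\le\kappa$, the same supremum is $\min\{1,(p\Delta+n\kappa)/s\}$ up to absolute factors. With $\bar\alpha$ in place of $\alpha$, it is $\min\{1,\Delta+n\kappa/s\}$ up to absolute factors.
\end{enumerate}
\end{theorem}

Thus all four bounds in Theorems \ref{Main} and \ref{Exp} are of the right order. By (a), $\Pi^*$ is optimal among all approximations computed from the laws of $p+1$ consecutive variables. When $p_n\le n/4$, the two conditions on $p_n$ in Corollary \ref{MainCor} are necessary for any such approximation to be valid for all arrays. Part (c) gives the exact range of run lengths in (\ref{AP}).

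\begin{corollary}
Fix $\tau>0$ and sequences $p_n\le n$, $q_n$ and $\alpha_n\in[0,1]$. Then (\ref{AP}) holds for every triangular array with common margins in each row, $n\P(X_1>x_n)\to\tau$ and $\alpha(q_n)\le\alpha_n$, if and only if (\ref{Range}) holds.
\end{corollary}

For example, $p_n=2q_n$ is admissible when $q_n=o(n)$ and $n\alpha_n=o(q_n)$. The choice $p_n=q_n$ is admissible exactly when $q_n=o(\sqrt n)$ and $n\alpha_n\to0$. Sufficiency applies in particular to a single sequence, while the laws showing necessity are constructed separately for each $n$.

\section{Examples}\label{Sec3}

The first example is a single sequence for which the exponential formula fails. The others supply the lower bounds. In those, $X_j\in\{0,1\}$ and $x=0$, so it is enough to describe the law of $S$.

\subsection{A sequence with bursts}

Let $Y_1,Y_2,\ldots$ be independent and uniform on $(0,1)$. Put $X_j=Y_{k(j)}$, where $k(j)-1$ is the number of integers $i\le j$ in the union of the bursts $(3^l,3^l+2^l]$, $l\ge0$. Then $k(n)\asymp n^{\log2/\log3}$. Take $x_n=1-1/k(n)$, $q_n=1$ and $p_n=k(n)$, so that $\P(M_n\le x_n)\to e^{-1}$.

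Two disjoint intervals share at most one $Y_k$, so $\alpha_n\le1/k(n)$. Since $\log2/\log3>1/2$, we have $n\alpha_n=o(p_n)$. Hence every hypothesis of Auld and Papastathopoulos holds, except that $n\bar F(x_n)\to\infty$. The last complete burst in $(0,n]$ has length between $k(n)/4$ and $k(n)$, so $\delta(p_n)\ge1-e^{-1/4}$. By Theorem \ref{Iff}, (\ref{AP}) fails. By Corollary \ref{MainCor}, (\ref{Prod}) holds.

\subsection{Dependence hidden by the gap}\label{ExGap}

Let $q\le p$, $n\ge4p$ and $k=\lceil p/q\rceil$. Only the sites $1+iq$, $0\le i\le k+1$, can belong to $S$. They all lie in $(0,3p]$. Under the first law they belong to $S$ independently, the two end sites with probability $1/2$ and the $k$ inner sites with probability $1/(2k)$. Each configuration with at most one inner site has probability at least $\varepsilon=1/(16k)$.

For the second law, let $\sigma$ be the number of end sites in a configuration. Add $(-1)^\sigma\varepsilon$ to its probability if it contains no inner site, and subtract $(-1)^\sigma\varepsilon$ if it contains exactly one. Summing over the state of either end site cancels the change. So this is a probability law, and it agrees with the first on any set of sites that omits an end site. The end sites are more than $p$ apart, so the two laws are locally equal.

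Let $I,J$ be admissible. If $I\cup J$ omits an end site, or if one interval contains both, then $Q(I\cup J)=Q(I)Q(J)$ is immediate. Otherwise $Q(I)$ and $Q(J)$ are unchanged. The gap then contains exactly one inner site, so $Q(I\cup J)$ changes by $\varepsilon-\varepsilon=0$. Thus both laws have $\alpha(q)=0$, while their values of $Q(0,n)$ differ by $\varepsilon\ge q/(32p)$.

\subsection{Correlated pairs}\label{ExPair}

Let $n\ge\max(4p,2\tau)$, $\lambda=\tau/n$ and $z=1-\lambda$. Then $z\ge1/2$ and $z^n\ge4^{-\tau}$. Let $\P_0$ be the law under which the sites belong to $S$ independently with probability $\lambda$.

By cutting $(0,n]$ into groups of $2(p+1)$ sites, choose at least $n/4$ disjoint pairs $\{j,j+p+1\}$. Give the two variables in each pair covariance $\varepsilon=\min\{\lambda/2,\kappa/(4s)\}$. Keep their margins, and keep the pairs and the remaining sites independent. The resulting law is locally equal to $\P_0$.

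If $I$ and $J$ have at least $q$ integers between them, then the number $N$ of pairs meeting both is at most $s$, and $Q(I\cup J)=Q(I)Q(J)(1+\varepsilon/z^2)^N$. The difference $Q(I\cup J)-Q(I)Q(J)$ therefore lies in $[0,4N\varepsilon]$, so $\bar\alpha(q)\le\kappa$. Also
\begin{equation}
Q(0,n)-z^n\ge z^nn\varepsilon/4\ge c_\tau\min\{1,n\kappa/s\}.\label{LB1}
\end{equation}

\subsection{Run lengths close to the separation}\label{ExShort}

The last two examples use a common device. Start with a finite set of sites that belong to $S$ independently with probability $\lambda=1-z$, and with real numbers $\nu(u,v)$ for $u<v$. For each pair, add $\nu(u,v)$ to the probabilities of $S=\{u,v\}$ and $S=\emptyset$, and subtract it from those of $S=\{u\}$ and $S=\{v\}$. If no probability becomes negative, the new law has the same margins, and for any set $A$ of these sites
\begin{equation}
Q(A)=z^{|A|}+\sum_{u,v\in A,\ u<v}\nu(u,v).\label{Pert}
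\end{equation}

Take $n,\lambda,z$ as in Section \ref{ExPair}, suppose that $1\le s\le q/8$, and consider the unit $(0,2q+1]$. Identify an interval $U=\{u,\ldots,u'\}\subseteq(0,q]$ with the pair $(u,u'+q+1)$. Cut each $U$ with $|U|\ge s$ into $\lfloor|U|/s\rfloor$ consecutive pieces, all of length $s$ except that the last may be longer. Starting from $\nu=0$, for each such $U$ subtract $\varepsilon$ from $\nu(U)$ and add $\varepsilon$ to $\nu$ at each of its pieces, where
\[
\varepsilon=z^n\min\{\lambda^2,\lambda s/(3q^2)\}.
\]
Then $\nu\ge-\varepsilon$, and
\begin{equation}
\sum_{U\ni c}\nu(U)=0\qquad\text{for every }c.\label{Zero}
\end{equation}

A given point is the left end of at most $q$ intervals and of at most $q^2/s+q$ pieces, counted with multiplicity. The same holds for right ends. So the probability of each singleton changes by at most $3\varepsilon q^2/s\le\lambda z^n$. At least $q^2/8$ intervals have length at least $q/2$, so
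\[
\sum_U\nu(U)\ge\varepsilon\,\frac{q^2}{8}\Big(\frac q{2s}-2\Big)\ge\frac{\varepsilon q^3}{32s}.
\]
In particular, no probability becomes negative.

Fill $(0,n]$ with $\lfloor n/(2q+1)\rfloor\ge n/(6q)$ independent copies of this unit, and let the remaining sites be independent with probability $\lambda$. Every perturbed pair is at distance at least $s+q=p+1$. By (\ref{Pert}), the law is locally equal to $\P_0$.

Suppose that both members of an admissible pair meet a given unit. As they have length at least $q$, their intersections with it are $(0,c]$ and $(c+q,2q+1]$ for some $1\le c\le q$, in the coordinates of the unit. Neither intersection contains a perturbed pair, and the pairs meeting both correspond to the intervals $U\ni c$. By (\ref{Pert}) and (\ref{Zero}), $Q$ factorizes in every unit, so $\alpha(q)=0$. However,
\begin{equation}
Q(0,n)-z^n\ge z^n\,\frac n{6q}\cdot\frac{\varepsilon q^3}{32s}\ge c_\tau\min\{1,q^2/(ns)\}.\label{LB2}
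\end{equation}

\subsection{Sliding windows}\label{ExSlide}

Let $n\ge4p$ and suppose that $\ell=\lfloor p\sqrt\kappa/2\rfloor\ge1$. Only the sites in $(0,3p]$ can belong to $S$. Take $\lambda=1/(3p)$, so that $z^{3p}\ge1/4$, and put $\varepsilon=\lambda^2/4$. For $1\le k\le N=\lfloor p/(2\ell)\rfloor$ let $U_k=((2k-1)\ell,2k\ell]$, and use (\ref{Pert}) with
\[
\nu(u,v)=\varepsilon\sum_{k=1}^N\phi_k(u)\psi_k(v),\qquad
\phi_k=1_{U_k}-1_{U_k-\ell},\qquad \psi_k=1_{U_k+p}-1_{U_k+p+\ell}.
\]
Since $|\nu|\le\varepsilon$ and all row and column sums vanish, this defines a law with $Q(0,n)=z^{3p}$.

The sum of $\phi_k$ over an interval vanishes for all but at most two values of $k$. So the last term in (\ref{Pert}) has absolute value at most $2\varepsilon\ell^2$ for an interval, and at most $4\varepsilon\ell^2$ for a union of two intervals. Hence $\alpha(q)\le8\varepsilon\ell^2\le\kappa$.

The only perturbed pairs with $v-u\le p$ have $u\in U_k$, $v\in U_k+p$ and $\nu(u,v)=\varepsilon$. So $Q(j,j+p)$ does not decrease. The probability $\P(X_j>x,M_{j,j+p}\le x)=Q(j,j+p)-Q(j-1,j+p)$ decreases by $\varepsilon l$ if $j$ is the $l$th point of some $U_k$, and is otherwise unchanged. The $j$th factor of $\Pi$, for $j\le3p$, is therefore at least $z+\varepsilon l$ or $z$, respectively. Consequently
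\begin{equation}
\Pi-Q(0,n)\ge z^{3p}\varepsilon N\ell^2/2\ge c_0\sqrt\kappa .\label{LB3}
\end{equation}

\section{Proofs}\label{Sec4}

\subsection{Auxiliary results}

\begin{lemma}\label{Abel}
On a finite interval $B$, let $w_j\in[0,1]$ be non-increasing and let $r_j\in[0,\rho]$ be non-decreasing. Then for any real numbers $d_j$,
\[
\Big|\sum_{j\in B}w_jr_jd_j\Big|\le\rho\max_I\Big|\sum_{j\in I}d_j\Big|,
\]
where $I$ ranges over the subintervals of $B$.
\end{lemma}
\begin{proof}
Write $w_jr_j=\int_0^1\int_0^\rho1\{w_j>u,\,r_j>v\}\,dv\,du$. Each set $\{j:w_j>u,\,r_j>v\}$ is an interval.
\end{proof}

The next lemma passes from rectangles to a monotone region by a staircase approximation, a familiar step in discrepancy theory.

\begin{lemma}\label{Stair}
Let $L,R$ be integer valued random variables, and let $e_j$ be non-decreasing on a finite interval $B$. Suppose that
\[
|\P(L\in I,R>e_j)-\P(L\in I)\P(R>e_j)|\le2\alpha
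\]
for all intervals $I\subseteq B$ and all $j\in B$. Then
\begin{multline*}
\Big|\sum_{j\in B}\{\P(L=j,R>e_j)-\P(L=j)\P(R>e_j)\}\Big|\\
\le2\alpha+\sqrt\alpha\,\{4\P(L\in B)+\P(e_{\min B}<R\le e_{\max B})\}.
\end{multline*}
\end{lemma}
\begin{proof}
The case $\alpha=0$ is immediate. Otherwise cut $B$ from left to right into intervals $I$, each as long as possible subject to being a singleton or having $\P(L\in I)\le\sqrt\alpha$. Two consecutive pieces have total mass greater than $\sqrt\alpha$, so there are at most $1+2\P(L\in B)/\sqrt\alpha$ pieces.

On a piece $I$, bound $e_j$ below by $e_{\min I}$ and above by $e_{\max I}$. The sum over $I$ then has absolute value at most
\[
2\alpha+\P(L\in I)\,\P(e_{\min I}<R\le e_{\max I}).
\]
The last factor vanishes for singletons, and $\P(L\in I)\le\sqrt\alpha$ for the other pieces. Summing over the pieces gives the result.
\end{proof}

\begin{lemma}\label{Defect}
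Suppose that $Q(0,n)>0$ and let $g_j=\P(X_j>x\mid M_{j,j+p}\le x)$. Then
\[
-\log\Pi-\Lambda\ge\frac12\sum_{j=1}^ng_j\,\pi(j-1,j+p).
\]
\end{lemma}
\begin{proof}
The $j$th term on the left is
\[
-\log(1-g_j)-g_jQ(j,j+p)\ge g_j^2/2+g_j\pi(j,j+p),
\]
and $\pi(j-1,j+p)\le g_j+\pi(j,j+p)$.
\end{proof}

\subsection{Proof of Lemma \ref{Blocks}}

For $i\le K-2$ the pair $B_i$, $(t_i+q,t_{i+2}]$ is admissible, and its second member contains $B_{i+2}$. Hence, for every $i$,
\begin{equation}
\P(E(B_i)\cap E(B_{i+2}))\le2\beta\pi_i+\alpha .\label{Two}
\end{equation}
Since $\pi_i\le h_i+h_{i+1}+\P(E(B_i)\cap E(B_{i+2}))$, it follows that $\pi_i\le2(h_i+h_{i+1}+\alpha)$. Also $w_ih_i\le e^\beta(w_i-w_{i+1})$ and $w_i\le e^\beta w_{i+1}$. Thus $\sum_iw_i(h_i+h_{i+1})\le e^\beta+e^{2\beta}\le3$, which proves the first inequality.

For the second, write
\[
Q(0,n)-w_{K+1}=\sum_{i=1}^Kw_iD_i,\qquad D_i=(1-e^{-h_i})Q(t_i,n)-\P(T\in B_i).
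\]
Both terms of $D_i$ lie in $[0,\pi_i]$, so the last three indices contribute at most $3\beta$.

Let $i\le K-3$ and $J=(t_{i+1}+q,n]$. Both $B_{i+1}$ and $B_i\cup B_{i+1}$ form admissible pairs with $J$. So $\P(E(B_i)\cap V(B_{i+1})\cap V(J))$ differs from $h_iQ(J)$ by at most $2\alpha$. By (\ref{Two}), it differs from $\P(T\in B_i)$ by at most $2\beta\pi_i+\alpha$. Finally,
\[
0\le Q(J)-Q(t_i,n)\le2\beta,\qquad |1-e^{-h_i}-h_i|\le\beta\pi_i .
\]
Hence $|D_i|\le5\beta\pi_i+3\alpha$. The total is at most $5\beta(6+2\alpha W)+3\alpha W+3\beta\le33\beta+6\alpha W$. \qed

\subsection{Proof of Theorem \ref{Main}}

If $p\ge n$, both products equal $Q(0,n)$. By taking $C\ge12$ we may therefore assume that $12q\le p<n$ and $n\alpha\le p$. Put
\[
t_i=im,\qquad B_i=(t_{i-1},t_i],\qquad \pi_i=\pi(B_i),\qquad y_i=Q(t_{i+3},n),\qquad \eta=12q/p,
\]
where $y_i=1$ if $t_{i+3}\ge n$. We have $m\ge6q$. The number of blocks meeting $(0,n]$ is $K=\lceil n/m\rceil\le3n/p$, so $K\alpha\le3$.

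If $t_{i+4}\le n$, the admissible pair $(t_{i-1},t_{i+3}-q]$, $(t_{i+3},n]$ gives $\pi_iy_i\le\P(t_{i-1}<T\le t_{i+3})+\alpha$. There are at most five other indices $i\le K$. Hence
\begin{equation}
\sum_i\pi_iy_i\le4+K\alpha+5\le12 .\label{Sum}
\end{equation}

We treat the two products together. For $j\in B_i$, put $e_j=t_{i+1}$ in the \emph{block case} and $e_j=j+p$ in the \emph{sliding case}. In both cases $t_{i+1}\le e_j\le t_{i+2}$. Let $g_j=1-\P(X_j\le x\mid M_{j,e_j}\le x)$ and $\Pi_a=\prod_{a<j\le n}(1-g_j)$. Then $\Pi_0=\Pi^*$ in the block case and $\Pi_0=\Pi$ in the sliding case.

\medskip\noindent\emph{Step 1: truncation and telescoping.}
Let $\varepsilon=0$ in the block case and $\varepsilon=\sqrt\alpha$ in the sliding case. Let $a$ be the largest integer in $[0,n]$ with $Q(a,n)\le\varepsilon$, or $a=0$ if there is none. Then
\begin{equation}
Q(j,n)>\varepsilon\qquad\text{for }j>a.\label{Trunc}
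\end{equation}
If $a>0$, then $Q(0,n)\le\varepsilon$ and $\Pi_0\le\Pi_a\le\varepsilon+|Q(a,n)-\Pi_a|$. So in all cases
\[
|Q(0,n)-\Pi_0|\le\varepsilon+|Q(a,n)-\Pi_a|.
\]
With $w_j=\prod_{a<l<j}(1-g_l)$ we have $\sum_{j>a}w_jg_j\le1$ and
\begin{equation}
Q(a,n)-\Pi_a=\sum_{j=a+1}^nw_jD_j,\qquad D_j=g_jQ(j,n)-\P(X_j>x,M_{j,n}\le x).\label{Tele}
\end{equation}
If $e_j\ge n$, then $D_j=0$. Fix $i$ such that the interval $B=\{j\in B_i:j>a,\ e_j<n\}$ is non-empty. In particular $t_{i+1}<n$.

\medskip\noindent\emph{Step 2: choice of a gap.}
Consider the intervals $G=(c,c+q]$ with $c=t_i+lq$ and $1\le l\le\lfloor m/q\rfloor-2$. There are at least $p/(4q)$ of them, and the events $\Gamma_G=\{\emptyset\ne S\cap B_{i+1}\subseteq G\}$ are disjoint. The sum over $G$ of
\[
\P(\Gamma_G)+\P(\Gamma_G\mid E(B_i))+\P(\Gamma_G\mid T\in B_{i+1})
\]
is at most 3, where terms with a null condition are omitted. We can therefore fix $G$ so that $\Gamma=\Gamma_G$ satisfies
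\begin{equation}
\P(\Gamma)\le\eta,\qquad\P(\Gamma\cap E(B_i))\le\eta\pi_i,\qquad\P(\Gamma,\,T\in B_{i+1})\le\eta\,\P(T\in B_{i+1}).\label{Gap}
\end{equation}

Let $L$ be the last point of $S$ in $(0,c]$, or $0$ if there is none. Let $R$ be the first point of $S$ in $(c+q,n]$, or $n+1$ if there is none. Put
\[
v(b)=\P(R>b),\qquad r_j=v(n)/v(e_j),\qquad d(j,b)=\P(L=j,R>b)-\P(L=j)v(b).
\]
By (\ref{Trunc}), $r_j$ is well defined on $B$. It is non-decreasing and at most 1.

Let $t_{i-1}\le j\le t_i$ and $t_{i+1}\le b\le n$. The pair $(j,c]$, $(c+q,b]$ is admissible, so
\begin{equation}
|\P(L\le j,R>b)-\P(L\le j)v(b)|\le\alpha.\label{Rect}
\end{equation}
In particular, $|\sum_{j\in I}d(j,b)|\le2\alpha$ for every interval $I\subseteq B$. Moreover,
\begin{equation}
\{M_{j,b}\le x\}=\{L\le j,\,R>b\}\setminus\Gamma .\label{Fill}
\end{equation}
Applying (\ref{Fill}) at $j$ and $j-1$, with $b=e_j$ and with $b=n$, gives for $j\in B$ the identity
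\begin{align}
D_j={}&g_j\{Q(j,n)-r_jQ(j,e_j)\}+\P(L=j,R>n,\Gamma)-d(j,n)\notag\\
&-r_j\P(L=j,R>e_j,\Gamma)+r_jd(j,e_j).\label{Five}
\end{align}
We bound the contribution of each of these five terms to (\ref{Tele}).

\medskip\noindent\emph{Step 3: the first three terms.}
By (\ref{Gap})--(\ref{Fill}), both $Q(j,n)$ and $r_jQ(j,e_j)$ lie between $\P(L\le j)v(n)-\alpha-\eta$ and $\P(L\le j)v(n)+\alpha$. Since $\sum w_jg_j\le1$, the first term contributes at most $2\alpha+\eta$ over all blocks together.

The sum of the second term over $B$ is at most $\P(\Gamma,T\in B_{i+1})$. By (\ref{Gap}), it contributes at most $\eta$ over all blocks. By Lemma \ref{Abel}, the third term contributes at most $2\alpha$ per block.

\medskip\noindent\emph{Step 4: the last two terms in the block case.}
Here $e_j=t_{i+1}$ and $r_j=r$ are constant on $B$. By Lemma \ref{Abel}, the fifth term contributes at most $2\alpha$ per block.

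If $t_{i+2}\le n$, the admissible pair $(c+q,t_{i+1}]$, $(t_{i+1}+q,n]$ gives $r\le y_i+\alpha/v(t_{i+1})$. Otherwise this inequality holds because $y_i=1$. Since
\[
\P(L\in B,R>t_{i+1},\Gamma)\le\min\{\eta\pi_i,v(t_{i+1})\},
\]
the fourth term contributes at most $\eta\pi_iy_i+\alpha$. Summing over $i$ and using (\ref{Sum}), we obtain
\[
|Q(0,n)-\Pi^*|\le14\eta+(5K+2)\alpha,
\]
which is the first bound.

\medskip\noindent\emph{Step 5: the last two terms in the sliding case.}
We claim that $r_j\le2y_i$ on $B$. This is clear if $t_{i+3}>n$. Otherwise $I=(c+q,t_{i+2}]$ and $J=(t_{i+2}+q,n]$ are admissible, and (\ref{Trunc}) gives $Q(I)Q(J)>\alpha$. Hence
\[
v(n)\le Q(I\cup J)\le2Q(I)Q(J)\le2v(e_j)y_i,
\]
as claimed. By (\ref{Gap}), the fourth term therefore contributes at most $2\eta\pi_iy_i$.

By (\ref{Rect}), Lemma \ref{Stair} applies to every subinterval of $B$. We have $\P(L\in B)\le\pi_i$ and $\P(e_{\min B}<R\le e_{\max B})\le\pi_{i+2}$. Lemma \ref{Abel}, with $\rho=\min(1,2y_i)$, now shows that the fifth term contributes at most
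\[
2\alpha+2\sqrt\alpha\,(4\pi_i+\pi_{i+2})y_i .
\]
Since $y_i\le y_{i+2}$, we can sum over $i$ using (\ref{Sum}). Together with Steps 1 and 3, this gives
\[
|Q(0,n)-\Pi|\le26\eta+(4K+2)\alpha+121\sqrt\alpha,
\]
which is the second bound. \qed

\subsection{Proof of Theorem \ref{Exp}}

Write $\delta=\delta(p)$ and note that $1\le s=p-q+1\le p$. If $p\ge n$, then $\Lambda=1-Q(0,n)=\delta$ and the result is clear. Both bounds are trivial if $\delta>1/8$ or $n\alpha>p$. We exclude these cases.

Cut $(0,n]$ into $K=\lfloor n/p\rfloor$ blocks, all of length $p$ except the last, whose length lies in $[p,2p)$. We use the notation of Lemma \ref{Blocks}. With $\beta=2\delta$ and $W\le K$, that lemma gives
\begin{equation}
|Q(0,n)-w_{K+1}|\le66\delta+6n\alpha/p,\qquad w_{K+1}\sum_i\pi_i\le8 .\label{FromBlocks}
\end{equation}

Let $\Lambda_i$ be the part of $\Lambda$ with $j\in B_i$. Decomposing $h_i$ according to the last exceedance in $B_i$ shows that $\Lambda_i\ge h_i$. Hence
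\begin{equation}
0\le w_{K+1}-e^{-\Lambda}\le w_{K+1}\sum_{i=1}^K(\Lambda_i-h_i).\label{Excess}
\end{equation}
Any $p$ consecutive events $\{X_j>x,M_{j,j+p}\le x\}$ are disjoint. So the indices $i=1,K-1,K$ contribute at most $4\delta$ to (\ref{Excess}). For $2\le i\le K-2$ we have $\Lambda_i-h_i=\P(H_i)$, where
\[
H_i=\bigcup_{j\in B_i}\{X_j>x,\ M_{j,j+p}\le x,\ M_{j+p,t_{i+1}}>x\}.
\]

For $t_{i-1}<c\le t_{i+1}-q$, the pair $I_c=(t_{i-2},c]$, $J_c=(c+q,t_{i+2}]$ is admissible, and $\pi(J_c)\le4\delta$. If $H_i$ occurs through the index $j$, then $E(I_c)\cap E(J_c)$ occurs for each of the $s$ values $c=j,\ldots,j+p-q$. Therefore
\[
s\,\P(H_i)\le\sum_c\P(E(I_c)\cap E(J_c))\le2p\,\{4\delta(\pi_{i-1}+\pi_i+\pi_{i+1})+\alpha\}.
\]
By (\ref{FromBlocks}), these indices contribute at most $(192p\delta+2n\alpha)/s$ to (\ref{Excess}). This proves (\ref{Exp1}).

For (\ref{Exp2}), cut $B_i$ into at most $2p/s$ pieces $(c',c]$ of length at most $s$. Let $F_c$ be the event that the first exceedance in $B_i$ lies in $(c',c]$, that is,
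\[
F_c=V((t_{i-1},c'])\setminus V((t_{i-1},c]).
\]
If $F_c$ occurs and $H_i$ occurs through $j$, then $c+q\le j+p$. So there is an exceedance in $(c+q,t_{i+1}]$, and $\P(H_i\cap F_c)\le2\delta\,\P(F_c)+2\bar\alpha$. Summing over the pieces gives $\P(H_i)\le2\delta\pi_i+4p\bar\alpha/s$. The contribution to (\ref{Excess}) is now at most $16\delta+4n\bar\alpha/s$. \qed

\subsection{Proof of Theorem \ref{Iff}}

Sufficiency follows from (\ref{Exp1}). Suppose that (\ref{AP}) holds, and take $n$ so large that $q\le p$ and $Q(0,n)>0$. Let $g_j$ be as in Lemma \ref{Defect} and let $\Pi_a=\prod_{a<j\le n}(1-g_j)$. The hypotheses imply that $\alpha\to0$. Theorem \ref{Main}, applied to $X_{a+1},\ldots,X_n$, therefore gives
\[
\varepsilon_n=\max_{0\le a\le n}|\P(T\le a)-\Pi_a|\to0 .
\]
Both $\Pi$ and $e^{-\Lambda}$ equal $Q(0,n)+o(1)$, and $Q(0,n)$ is bounded away from zero. By Lemma \ref{Defect},
\[
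u_n=\sum_{j=1}^ng_j\,\pi(j-1,j+p)\to0 .
\]
This also holds if the windows in (\ref{AP}) are not cut, since that only decreases $\Lambda$.

Let $(a,b]\subseteq(0,n]$ have length at most $p$, and suppose that $\mu=\P(a<T\le b)>0$. Choose $l\in(a,b]$ with $\P(a<T\le l)\ge\mu/2$ and $\P(l\le T\le b)\ge\mu/2$. Then $\pi(j-1,j+p)\ge\mu/2$ for $a<j\le l$, and
\[
\sum_{a<j\le l}g_j\ge\Pi_l-\Pi_a\ge\mu/2-2\varepsilon_n .
\]
So $u_n\ge(\mu/2)(\mu/2-2\varepsilon_n)$. It follows that the maximum $\mu_n$ of $\mu$ over all such intervals tends to zero.

Now let $I=(a,a+p]\subseteq(0,n]$. If $a+p+2q>n$, then $\pi(I)\le\P(T>a)\le3\mu_n$. Otherwise $I$ and $J=(a+p+q,n]$ are admissible, and
\[
\pi(I)Q(0,n)\le\pi(I)Q(J)\le\P(a<T\le a+p+q)+\alpha\le2\mu_n+\alpha .
\]
Hence $\delta(p_n)\to0$. \qed

\subsection{Proof of Theorem \ref{Var}}

We first prove the final assertion, which shows that (i) implies (ii). Put $\beta=2\{\delta(q)+\sqrt\alpha\}$. We may assume that $\beta\le1/4$. Starting from $t_0=0$, let $t_i$ be the least $t\in[t_{i-1}+q,n]$ with $\pi(t_{i-1},t)\ge\sqrt\alpha$, for as long as one exists. Each resulting block contains an exceedance with probability at most $\beta/2$, and so does the remainder.

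If there is no block, take $p_{j,n}=n+q$. Both terms in (\ref{VarEq}) then lie in $[1-\beta,1]$. Otherwise join the remainder to the last block, so that $t_K=n$ and $\sqrt\alpha\le\pi_i\le\beta$. For $j\in B_i$ put $p_{j,n}=t_{i+1}-j$, where $t_{K+1}=n+q$. The summands in (\ref{VarEq}) with $j\in B_i$ then add up to $h_i$.

Given $(a,b]$, discard its incomplete blocks, of which there are at most two. This changes both the probability and the sum by at most $2\beta$. If any blocks remain, replace the last $h_i$ by $\pi_i$, which changes the sum by at most $\beta$, and apply Lemma \ref{Blocks} to the variables in these blocks. Its first inequality gives $\sqrt\alpha\,W\le6+2\alpha W$. As $\sqrt\alpha\le1/8$, we get $\alpha W\le8\sqrt\alpha$. Its second inequality now gives the required bound.

Conversely, let $\varepsilon$ be the maximum in (\ref{VarEq}). Taking $b=a+1$ and $u=\P(X_b>x_n)$ gives $\varepsilon\ge e^{-u}-1+u\ge u^2/3$. So $\delta(1)\le\sqrt{3\varepsilon}$. Let $I=(a,c]$ and $J=(c+1,b]$. Including the index $c+1$ changes $Q(I\cup J)$ and the corresponding sum by at most $\delta(1)$ each. Applying (\ref{VarEq}) to $I$, $J$ and $(a,b]$ gives $\alpha(1)\le3\varepsilon+2\delta(1)$. Thus (i) holds with $q_n=1$. \qed

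\subsection{Proof of Theorem \ref{Opt}}

Two locally equal laws have the same $\Pi$ and the same $\Lambda$. So under one of them the error is at least half the difference between their values of $Q(0,n)$.

(a) Take $\tau=1/2$ in (\ref{LB1}). Since $s\le p$, this gives a difference of at least $c_0\min\{1,n\kappa/p\}$, and of at least $c_0$ if $q>p$. If $q\le p$, Section \ref{ExGap} gives a difference of at least $q/(32p)$. The larger of the two differences suffices.

(b) If $p\sqrt\kappa\ge2$, combine (a) with (\ref{LB3}). Otherwise $\sqrt\kappa<2q/p$, and (a) is enough.

(c) The upper bound is trivial if $s=0$, and otherwise follows from (\ref{Exp1}) and $\delta(p)\le p\tau/n$. For the lower bound, first let the sites belong to $S$ independently with probability $\lambda=\tau/n=1-z$. Then $\Pi=Q(0,n)=z^n$, and Lemma \ref{Defect}, restricted to $j\le\lceil n/2\rceil$, gives
\begin{equation}
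e^{-\Lambda}-Q(0,n)\ge z^n\,\frac\tau4\,(1-z^{p/2})\ge c_\tau\,p/n .\label{LB4}
\end{equation}
This settles the case $n<4p$.

Let $n\ge4p$. Then (\ref{LB1}) settles the case $s=0$, and supplies the term $n\kappa/s$ when $s\ge1$. If $s>q/8$, then $p<9s$, and (\ref{LB4}) supplies the term $p^2/(ns)$. If $1\le s\le q/8$, then $p\le9q/8$, and (\ref{LB2}) supplies it.

(d) The upper bounds follow from Theorem \ref{Exp}. For the lower bounds take $\tau=1/2$. The laws used in (c) satisfy $\delta(p)\le p/n\le\Delta$. The term $n\kappa/s$ is supplied by (\ref{LB1}), or by (\ref{LB4}) if $n<4p$, and these laws have $\bar\alpha(q)\le\kappa$.

Next let $n'=\lceil p/\Delta\rceil$, so that $p\le n'\le\min(n,2p/\Delta)$. Use the laws of (c) with $\kappa=0$ on the first $n'$ sites, and let the other sites never belong to $S$. Then $\delta(p)\le\Delta$, and the verifications that $\alpha(q)=0$ in Sections \ref{ExPair} and \ref{ExShort} apply unchanged. This gives an error of at least $c_0\min\{1,p\Delta/s\}$. The independent law on these $n'$ sites has $\bar\alpha(q)=0$, and by (\ref{LB4}) its error is at least $c_0\Delta$. \qed

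\end{document}
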